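\documentclass[10pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ma}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{table}{section}
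\numberwithin{equation}{section}
\calclayout

\title[Blow-ups of the cubic fourfold are K\"ahler--Einstein]{The Fano blow-ups of the cubic fourfold along at least three planes are K\"ahler--Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Secci constructed smooth Fano fourfolds $Z_m$ of Picard rank $m+1\leq 9$ by blowing up a smooth cubic fourfold along $m$ pairwise incident planes. They have the birational geometry of the del Pezzo surfaces of degree $9-m$. We prove that for $3\leq m\leq 8$ every Fano fourfold obtained in this way is K-stable, and therefore admits a K\"ahler--Einstein metric. This is a four-dimensional counterpart of Tian's theorem on del Pezzo surfaces, and it requires no generality or symmetry assumption.

The main tool is a canonical bundle formula for basis type divisors on a fibration in quadric surfaces. It reduces the estimate of an arbitrary valuation on $Z_m$ to the singularities of a plane sextic and of an arrangement of lines.
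\end{abstract}
\maketitle

\section{Introduction}
The Calabi problem asks which smooth complex Fano varieties carry a K\"ahler--Einstein metric. Tian solved it in dimension $2$ \cite{Tian90}: in particular, the del Pezzo surface $S_m$ obtained by blowing up $m\geq1$ points of $\pr^2$ is K\"ahler--Einstein exactly when $3\leq m\leq 8$. In every dimension the existence of the metric is equivalent to K-polystability \cite{Berman,CDS,Tian15}, but this condition is hard to verify. For threefolds it has been decided for the general member of each family \cite{Calabi3}, and the treatment of all smooth members of a family usually requires a separate study. In dimension $4$, Liu proved that smooth cubics are K-stable \cite{Liu}, and Romano and Secci studied the fourfolds of large Lefschetz defect \cite{RS}.

Casagrande proved that smooth Fano fourfolds of Picard rank $\rho>9$ are products of surfaces \cite[Theorem 1.1]{Casa25}, so in that range the problem reduces to Tian's theorem. Just below this bound one finds the following varieties.

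\begin{thm*}{\cite[Theorems 1.1, 1.2 and 1.5]{Secci}}
For every $m\leq 8$ there are smooth cubic fourfolds $Z\subset\pr^5$ containing planes $\Pi_1,\dots,\Pi_m$, any two of which meet in a point, with these points all distinct, such that the blow-up $Z_m$ of $Z$ along $\Pi_1\cup\dots\cup\Pi_m$ is a smooth Fano fourfold. Its cones of curves and of divisors are isomorphic to those of $S_m$.
\end{thm*}

These fourfolds depend on $20-m$ moduli. We show that their analogy with del Pezzo surfaces extends to the existence part of Tian's theorem.

\begin{thm}\label{main}
Let $Z\subset\pr^5$ be a smooth cubic fourfold containing $3\leq m\leq 8$ planes pairwise meeting at distinct points, and assume that the blow-up $Z_m$ of their union is Fano. Then $Z_m$ is K-stable, and it admits a K\"ahler--Einstein metric.

Moreover, the stability threshold satisfies $\delta(Z_m)\geq 45/44$ for $m\in\{3,6\}$, and $\delta(Z_4)\geq 125/124$.
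\end{thm}

By \cite[Theorem 1.2]{Casa25}, a smooth Fano fourfold with $\rho\geq7$ and no small elementary contraction is either a product of surfaces, or is obtained by blowing up $\rho-1$ such planes in a cubic fourfold with at most ordinary double points. Theorem \ref{main} therefore solves the Calabi problem in this class whenever the cubic is smooth. We do not treat nodal cubics, nor the cases $m\in\{1,2\}$; see Remark \ref{small m}.

The proof rests on a general inequality. Let $f\colon X\to Y$ be a flat morphism of smooth projective varieties, with $-K_X$ relatively ample and general fibre $\pr^1\times\pr^1$. The sheaf $\ma W_k:=f_*\ol_X(-kK_{X/Y})$ is locally free of rank $n_k:=(2k+1)^2$. Up to sign, its determinant is canonically trivial over the locus of smooth fibres. The failure of this trivialization to extend defines a $\Q$-divisor $B_k$ on $Y$; see \eqref{Bk}.

\begin{thm}\label{main:fibration}
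Let $v$ be a divisorial valuation on $X$, and let $w$ be its restriction to $\C(Y)$. For every $k\geq1$ and every basis $e=(e_1,\dots,e_{n_k})$ of the generic stalk of $\ma W_k$, we have
$$\frac1{kn_k}\Bigl(\sum_i v(e_i)-w(\det e)\Bigr)\leq A_X(v)-A_Y(w)+w(B_k).$$
\end{thm}

Here $A_X$ and $A_Y$ are the log discrepancies, and $\det e$ is regarded as a rational section of $\det\ma W_k$. The singular fibres enter only through $B_k$, which is computed in codimension one on $Y$.

\subsection{Strategy of the proof and structure of the paper}
We must bound the average order of vanishing of anticanonical sections along an arbitrary valuation $v$ on $Z_m$. Section \ref{pre} fixes the notation and contains two elementary estimates, and Section \ref{quadrics} proves Theorem \ref{main:fibration}.

Each conic bundle on $S_m$ corresponds to a fibration $f\colon Z_m\to\pr^2$ in quadric surfaces. In Section \ref{geometry} we show that $B_k$ tends to $\frac16C+\frac14\Delta$, where $C$ is a nodal sextic and $\Delta$ is a nodal union of $m-1$ lines.

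Section \ref{estimate} passes from bases over $\C(\pr^2)$ to bases of global sections. We filter the sections until each graded piece lives on a surface which is finite over $\pr^2$, and we compare $v$ with $w$ on such a piece by taking norms. The result is Theorem \ref{thm:estimate}. For $m\in\{3,4,6\}$ it has an error term, the value of $v$ on certain exceptional divisors.

In Section \ref{final} we absorb this term by averaging over the Weyl group, which selects a fibration adapted to $v$. For $m\in\{5,7,8\}$ there is no error term, and strict stability follows by comparing two complementary fibrations.

\subsection{Related results and methods}
Basis type divisors are due to Fujita and Odaka \cite{FO}, and their asymptotic theory to Blum and Jonsson \cite{BJ}. The usual way to estimate them is the Abban--Zhuang method \cite{AZ}, which uses a flag through the centre of the valuation. It has been applied to threefolds with conic or quadric fibrations, for instance in \cite{CDF,CFKP}. We use its basic idea on the surface $\pr^1\times\pr^1$, in Step \ref{step:Q}.

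The closest model for our argument is Zhuang's product theorem \cite{Zhuang}. Indeed, for $m\in\{5,7,8\}$ the fourfold $Z_m$ is a finite cover of $\pr^2\times\pr^2$, and Theorem \ref{thm:estimate} has the shape of a product formula. The link between $\det\ma W_k$ and basis type divisors on the fibres comes from the work of Codogni and Patakfalvi \cite{CP}, and $B_k$ plays the role of the discriminant in Kawamata's canonical bundle formula \cite{Kawamata}. Our treatment of norms follows the theory of filtered linear series \cite{BC}. The birational geometry of $Z_m$ is taken from \cite{Secci}.

\section{Preliminaries}\label{pre}
\subsection{Notations}
We work over $\C$. A \emph{divisorial valuation} on a smooth variety $X$ is a positive multiple $v=c\ord_P$, where $P$ is a prime divisor on a smooth birational model $\mu\colon X'\to X$. Its log discrepancy is $A_X(v)$, and we set $A_X(v)=0$ for the trivial valuation. If $X$ dominates $Y$, the restriction of $v$ to $\C(Y)$ is divisorial or trivial \cite[Lemma 4.1]{BHJ}. We evaluate $v$ on a rational section of a line bundle by means of a local generator at the centre of $v$.

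Let $U$ be a finite-dimensional complex vector space with a function $v\geq0$ such that each set $U^{\geq t}:=\{s\in U\mid v(s)\geq t\}$ is a subspace. Its \emph{weight} is
$$\wt(U):=\int_0^\infty\dim U^{\geq t}\,dt.$$
For $X$ projective of dimension $n$ and $L$ an ample $\Q$-divisor, set $\vol(L-tv):=\vol(\mu^*L-(t/c)P)$. By \cite{BJ},
\begin{equation}\label{S}
S(L;v):=\frac1{L^n}\int_0^\infty\vol(L-tv)\,dt=\lim_k\frac{\wt H^0(X,kL)}{k\,h^0(X,kL)},
\end{equation}
where $k$ runs through sufficiently divisible integers. We also have $v=O(k)$ on $H^0(X,kL)\setminus\{0\}$.

For a smooth Fano variety, $\delta(X):=\inf_v A_X(v)/S(-K_X;v)$. We use the following results.
\begin{enumerate}[i.]
\item $X$ is K-stable if and only if $A_X(v)>S(-K_X;v)$ for every divisorial valuation $v$ \cite{Fujita,Li,BX}. In this case $X$ is K\"ahler--Einstein \cite{CDS,Tian15}.
\item Write $A(w):=A_{\pr^2}(w)$. As $\pr^2$ is K-semistable, $S(\ol_{\pr^2}(1);w)\leq A(w)/3$.
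\item The volume is locally Lipschitz on the N\'eron--Severi space \cite[Theorem 2.2.44]{Laz}, and it is differentiable on the big cone \cite{BFJ}.
\end{enumerate}

\subsection{Normed lattices}\label{lattices}
Let $w$ be a divisorial or trivial valuation on a smooth projective variety $Y$. Let $K:=\C(Y)$, and let $\oo\subset K$ be the local ring of $Y$ at the generic point of the centre of $w$.

A \emph{normed lattice} is a free $\oo$-module $M$ of finite rank, with a function $v\colon M\otimes K\to\R\cup\{\infty\}$ which is non-negative on $M$ and satisfies
$$v(s+s')\geq\min\{v(s),v(s')\},\qquad v(as)=w(a)+v(s)\quad(a\in K).$$
We set
$$\lambda(M):=\sup_e\Bigl(\sum_i v(e_i)-w(\det e)\Bigr)\in[0,\infty],$$
where $e$ runs through the $K$-bases of $M\otimes K$, and the determinant is taken with respect to an $\oo$-basis of $M$. A free submodule carries the restriction of $v$. On a free quotient, $v$ is defined as the supremum over all lifts to $M\otimes K$.

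\begin{lemma}\label{additive}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of free $\oo$-modules, with $M$ a normed lattice. Then:
\begin{enumerate}[i.]
\item $\lambda(M')+\lambda(M'')\leq\lambda(M)$;
\item if $U\subset M$ is a finite-dimensional $\C$-subspace with image $U''\subset M''$, then $\dim U^{\geq t}\leq\dim(U\cap M')^{\geq t}+\dim(U'')^{\geq t}$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basis of $M'\otimes K$ and any lifts of a basis of $M''\otimes K$ form a basis of $M\otimes K$, and the determinants multiply. This gives \emph{i}. The projection maps $U^{\geq t}$ to $(U'')^{\geq t}$ with kernel $(U\cap M')^{\geq t}$, which gives \emph{ii}.
\end{proof}

\subsection{Finite covers of the plane}
\begin{lemma}\label{surface}
Let $D$ be a smooth irreducible surface, $p\colon D\to\pr^2$ a finite morphism of degree $r$, and $w$ a divisorial or trivial valuation on $\pr^2$. There is a constant $c$, depending only on these data, with the following property.

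Let $\ma M$ be a line bundle on $D$ with $\ell:=\frac1r\ma M\cdot p^*\ol(1)\geq0$. Let $U\subset H^0(D,\ma M)$ be a subspace, filtered by a function $v\geq0$. Assume that for some $a\geq0$
$$v(s)\leq a+\tfrac1r\,w(p_*\dv s)\qquad\text{for all }s\in U\setminus\{0\}.$$
Then
$$\dim U\leq\tfrac12\vol(\ma M)+c(\ell+1),\qquad \wt(U)\leq a\dim U+\tfrac r6\,\ell^3A(w)+c(\ell+1)^2.$$
\end{lemma}
\begin{proof}
Let $V\subset U$ be a non-zero subspace. Choose a birational morphism $\pi\colon D'\to D$, with $D'$ smooth, such that the moving part of $\pi^*V$ is free, and let $\Theta$ be a general member of this moving part. We have $\Theta\cdot\pi^*p^*\ol(1)\leq r\ell$. We claim that
\begin{equation}\label{clifford}
\dim V\leq\tfrac12\Theta^2+c_1(\ell+1),
\end{equation}
with $c_1$ depending only on $p$.

If $\Theta^2=0$, the moving part is trivial or composed with a pencil, and $\dim V\leq r\ell+1$. Otherwise $\Theta$ is smooth and irreducible. Clifford's theorem and Riemann--Roch give
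$$\dim V\leq1+h^0(\Theta,\Theta_{|\Theta})\leq 1+\tfrac12\Theta^2+\max\{1,-\tfrac12K_{D'}\cdot\Theta\}.$$
If $K_D+c_2\,p^*\ol(1)$ is nef with $c_2>0$, then $-K_{D'}\cdot\Theta\leq-\pi^*K_D\cdot\Theta\leq c_2r\ell$. This proves \eqref{clifford}. The first assertion follows, since $\Theta^2\leq\vol(\ma M)$.

If $w$ is trivial, then $v\leq a$ on $U\setminus\{0\}$ and we are done. Otherwise $w=c_0\ord_P$ for a curve $P$ on a smooth model $\mu\colon Y'\to\pr^2$. Take $V=U^{\geq a+t}\neq0$ with $t>0$. We may assume that $p$ induces a morphism $p'\colon D'\to Y'$. For $s\in V\setminus\{0\}$ we have $p'_*\pi^*\dv s=\mu^*p_*\dv s$, because both sides are locally the divisor of the norm of $s$. The coefficient of $P$ in this divisor is at least $rt/c_0$, and no component of the general curve $\Theta$ maps to $P$. Hence
$$\mu^*\ol(r\ell)-(rt/c_0)P-p'_*\Theta$$
is an effective class. The class $p'_*\Theta$ is nef, so the Hodge index theorem gives
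$$\Theta^2\leq\tfrac1r(p'_*\Theta)^2\leq r\vol(\ol(\ell)-tw).$$
Moreover $t\leq\ell A(w)$, since a plane $\Q$-curve of degree one is log canonical. Integrating \eqref{clifford} in $t$, we obtain
$$\wt(U)\leq a\dim U+\tfrac r2\,\ell^3S(\ol(1);w)+c_1(\ell+1)\ell A(w),$$
and we conclude by $S(\ol(1);w)\leq A(w)/3$.
\end{proof}

\section{Fibrations in quadric surfaces}\label{quadrics}
Set $Q:=\pr^1\times\pr^1$, and let $f\colon X\to Y$ be as in Theorem \ref{main:fibration}. The higher direct images of $\ol_X(-kK_{X/Y})$ vanish for $k\geq0$, so $\ma W_k$ is locally free.

Over the open set $Y^\circ$ of smooth fibres, $f$ is \'etale locally a product with $Q$. The group $\operatorname{Aut}(Q)=(\operatorname{PGL}_2)^2\rtimes\mathbb Z/2$ acts on $\det H^0(Q,-kK_Q)$ through $\{\pm1\}$. A generator of the square of this line therefore defines a nowhere vanishing section $\theta_k$ of $(\det\ma W_k)^{\otimes2}$ over $Y^\circ$. We regard $\theta_k$ as a rational section on $Y$ and set
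\begin{equation}\label{Bk}
B_k:=-\frac1{2kn_k}\dv\theta_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:fibration}]
We treat a single fibre, then a product, and finally reduce the general case to a product.

\begin{step}\label{step:Q}
For every basis $(e_i)$ of $H^0(Q,-kK_Q)$, the pair $\bigl(Q,\frac1{kn_k}\sum\dv e_i\bigr)$ is log canonical.
\end{step}
\begin{proof}
Let $u$ be a divisorial valuation on $Q$, and let $l$ be a line of a ruling which meets its centre. The sum $\sum u(e_i)$ is largest for the bases compatible with the filtration by $u$. Two filtrations admit a common compatible basis, so we may assume that $(e_i)$ is also compatible with $\ord_l$. Then the boundary is $l+\Theta$, with $l$ not in the support of $\Theta$.

The divisor $kn_k\Theta_{|l}$ is the sum of the divisors of $2k+1$ bases of $H^0(l,\ol(2k))$. The orders of vanishing of such a basis at a point add up to at most $k(2k+1)$, so the coefficients of $\Theta_{|l}$ are at most $1$. By inversion of adjunction \cite{Kawakita}, the pair $(Q,l+\Theta)$ is log canonical near $l$. Hence $u(l+\Theta)\leq A_Q(u)$.
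\end{proof}

\begin{step}\label{step:product}
The theorem holds if $X=Q\times Y$, and $w$ is either trivial or centred at a prime divisor $P\subset Y$.
\end{step}
\begin{proof}
Here $B_k=0$. Let $\oo$ be as in \S\ref{lattices}, and set $M:=H^0(Q,-kK_Q)\otimes\oo$. We first reduce to the case where $e$ is an $\oo$-basis of $M$.

The number $\sum v(e_i)-w(\det e)$ does not change if the $e_i$ are rescaled, so we may assume that $e_i\in M$. Suppose that $w(\det e)>0$. Then $\oo$ is a discrete valuation ring, with uniformizer $z$, and there is a relation $\sum_{i\in I}c_ie_i=ze'$, where $I\neq\emptyset$, the $c_i$ are units and $e'\in M$. Choose $i_0\in I$ minimizing $v(e_i)$, and replace $e_{i_0}$ by $e'$. This lowers $w(\det e)$ by $w(z)$, and it lowers $\sum v(e_i)$ by at most $w(z)$. After finitely many replacements we reach $w(\det e)=0$.

Now $\Theta:=\frac1{kn_k}\sum\dv e_i$ is effective over $\Spec\oo$. Over a general point of the centre of $w$, it restricts to a divisor as in Step \ref{step:Q}. If $w$ is trivial, this gives $v(\Theta)\leq A_X(v)$. Otherwise $(X,\Theta+f^*P)$ is log canonical over $\Spec\oo$ by inversion of adjunction, and
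$$v(\Theta)\leq A_X(v)-w(P)=A_X(v)-A_Y(w).\qedhere$$
\end{proof}

In general, choose a finite extension $K'$ of $\C(Y)$ over which the generic fibre of $f$ becomes isomorphic to $Q$. Extend $v$ to a valuation $v'$ of $\C(X)\otimes_{\C(Y)}K'$, and let $w'$ be its restriction to $K'$. Choose a smooth projective model $Y'$ of $K'$ on which $w'$ is trivial or centred at a divisor, and set $X':=Q\times Y'$. A rational section $s$ of $-kK_{X/Y}$ pulls back, on the generic fibre, to a rational section $s'$ of $-kK_{X'/Y'}$. We claim that
\begin{equation}\label{invariance}
k\bigl(A_X(v)-A_Y(w)\bigr)-v(s)=k\bigl(A_{X'}(v')-A_{Y'}(w')\bigr)-v'(s').
\end{equation}
Indeed, let $\eta$ be a rational form of top degree on $X$, and write $v=c\ord_E$. Then $A_X(v)+v(\dv\eta)=c(1+\ord_E\eta)$. This number does not depend on the model, and by the Hurwitz formula it is unchanged when the field and the valuation are finitely extended. The same holds for $w$ and a top form $\xi$ on $Y$. As $s$ is a rational function times $(f^*\xi/\eta)^k$, the claim follows.

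The section $\theta_k$ pulls back to a constant section on $Y'$. Hence the pull-back $e'$ of the basis $e$ satisfies
$$w'(\det e')=\tfrac12\,w\bigl((\det e)^2/\theta_k\bigr)=w(\det e)+kn_k\,w(B_k).$$
It remains to apply Step \ref{step:product} to $e'$, and to sum \eqref{invariance} over the $e_i$.
\end{proof}

\section{Setup and geometry of the fibrations}\label{geometry}
\begin{setup}\label{setup}
Let $X=Z_m$ be as in Theorem \ref{main}, and set $d:=9-m$. Let $H$ be the pull-back of $\ol_Z(1)$, let $E_i$ be the exceptional divisor over $\Pi_i$, and set $p_{ij}:=\Pi_i\cap\Pi_j$. Then $-K_X=3H-\sum E_i$.

We identify $\Pic(X)$ with $\Pic(S_m)$, so that $H,E_1,\dots,E_m$ is the standard basis. We write $(\,\cdot\,,\cdot\,)$ for the intersection form of the surface, and $W$ for its Weyl group. We need the following results of \cite{Secci}.
\begin{enumerate}[i.]
\item Since $X$ is Fano, no three of the planes lie in a hyperplane, and no three of the points $\{p_{ij}\}_{j\neq i}\subset\Pi_i$ are collinear \cite[\S3.3]{Secci}.
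\item $X$ is obtained by blowing up the planes one at a time, in any order. The blow-ups $Z_1$ of $\Pi_1$ and $Z_{\{1,j\}}$ of $\Pi_1\cup\Pi_j$ are Fano. The divisor $E_i$ is the projectivization of a rank two bundle with $c_1=0$ and $c_2=3$ over the blow-up $P_i$ of $\Pi_i$ at the points $p_{ij}$, with tautological class $-{E_i}_{|E_i}$ \cite[\S3]{Secci}.
\item The nef cones of $X$ and $S_m$ coincide. Each $(-1)$-curve of $S_m$ corresponds to the exceptional divisor of a contraction of $X$; we call these divisors \emph{exceptional} \cite[Theorem 4.13 and Corollary 4.18]{Secci}.
\item Every $W$-translate of the basis $H,E_1,\dots,E_m$ comes from another presentation of $X$ as the blow-up of a smooth cubic fourfold along $m$ such planes \cite[Remark - Definition 4.12]{Secci}.
\end{enumerate}
A \emph{conic class} is a class $F\in\Pic(X)$ with $(F,F)=0$ and $(F,-K_X)=2$. Conic classes are nef. Since $m\geq3$, the group $W$ acts transitively on the conic classes and on the exceptional divisors; see \cite[Chapter 8]{Dolg}.
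\end{setup}

\subsection{Intersection numbers}
\begin{lemma}\label{fujiki}
For all classes $D_1,\dots,D_4$ on $X$, we have
$$D_1D_2D_3D_4=(D_1,D_2)(D_3,D_4)+(D_1,D_3)(D_2,D_4)+(D_1,D_4)(D_2,D_3).$$
\end{lemma}
\begin{proof}
We have $H^4=3$. Let $D,D',D''$ lie in the span of $H$ and the $E_j$ with $j\neq i$. Their restrictions to $E_i$ come from $P_i$, where their intersection form is $(\,\cdot\,,\cdot\,)$. By Setup \ref{setup}\emph{ii.},
$$E_iDD'D''=0,\qquad E_i^2DD'=-(D,D'),\qquad E_i^3D=0,\qquad E_i^4=3.$$
These values determine the intersection form of $X$, and they agree with the statement.
\end{proof}

Let $F$ be a conic class. In a suitable presentation $F=H-E_1$. Hence $F=f^*\ol(1)$, where $f\colon X\to Z_1\to\pr^2$ is induced by the projection from $\Pi_1$. The general fibre of $f$ is a smooth quadric surface.

\begin{lemma}\label{flat}
The morphism $f$ is flat, and so is its restriction to every exceptional divisor $E$ with $(F,E)>0$.
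\end{lemma}
\begin{proof}
The varieties involved are smooth, so it suffices to show that no divisor of $X$ or of $E$ maps to a point. The restriction $\Pic(X)\to\Pic(E)$ is surjective. In either case, such a divisor would give a non-zero class $\Sigma\in\Pic(X)$ with $F E\Sigma D=0$ for all $D$. By Lemma \ref{fujiki}, this means
$$(F,E)\Sigma+(F,\Sigma)E+(E,\Sigma)F=0.$$
Pairing with $F$ gives $(F,\Sigma)=0$. Pairing with $E$ then gives $(E,\Sigma)=0$. Thus $\Sigma=0$, a contradiction.
\end{proof}

\subsection{The discriminant}
\begin{proposition}\label{discriminant}
There are a sextic $C\subset\pr^2$ and a union of $m-1$ lines $\Delta\subset\pr^2$, each reduced and with at most nodes, such that:
\begin{enumerate}[i.]
\item $f^*\Delta$ is the sum of the $2(m-1)$ exceptional divisors $E$ with $(F,E)=0$;
\item the divisors $B_k$ are supported on $C\cup\Delta$, and they converge to $B:=\frac16C+\frac14\Delta$.
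\end{enumerate}
In particular, every divisorial or trivial valuation $w$ on $\pr^2$ satisfies
\begin{equation}\label{lc}
w(\Delta)\leq A(w)\qquad\text{and}\qquad w(B)\leq\tfrac5{12}A(w).
\end{equation}
\end{proposition}
\begin{proof}
Let $C$ be the discriminant sextic of the quadric bundle $Z_1\to\pr^2$. Its singularities are classical, and we recall the argument. Near a point over which the quadric has corank $c$, the bundle has an analytic equation $x_1^2+\dots+x_{4-c}^2+q=0$. Here $q$ is a quadratic form in the remaining $c$ variables, and $q=y_1q_1+y_2q_2+\cdots$ in local coordinates on $\pr^2$. As $Z_1$ is smooth, $q_1$ and $q_2$ have no common zero in $\pr^{c-1}$. Thus $c\leq2$. If $c=1$, then $C$ is smooth at the point. If $c=2$, the pencil $\langle q_1,q_2\rangle$ is spanned by two squares, and $C$ has a node.

For $j\geq2$, the plane $\Pi_j$ projects onto a line $l_j\subset\pr^2$, which parametrizes the $3$-planes between $\Pi_1$ and the hyperplane $\langle\Pi_1,\Pi_j\rangle$. These lines are distinct by Setup \ref{setup}\emph{i}. If $l_i$, $l_j$, $l_h$ were concurrent, then $\langle\Pi_1,\Pi_h\rangle$ would contain $p_{ij}$. The line $\langle\Pi_1,\Pi_h\rangle\cap\Pi_i$ would then contain $p_{1i}$, $p_{ij}$ and $p_{ih}$, which is excluded. So $\Delta:=\sum l_j$ is nodal. The divisor $f^*l_j-E_j$ is effective, hence it is the exceptional divisor of class $H-E_1-E_j$. This proves \emph{i}.

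To prove \emph{ii.}, we apply Riemann--Roch on the preimage of a general line. With Lemma \ref{fujiki}, it gives
$$\deg\ma W_k=\tfrac16k^3(-K_X-3F)^3F+O(k^2)=(d-12)k^3+O(k^2).$$
Hence $\deg B_k\to3-d/4$. The same computation applies to $Z_1$, with $d=8$, and to $Z_{\{1,j\}}$, with $d=7$.

At a general point of every component of $C$, the bundle $Z_1$ has the same analytic form $x_1^2+x_2^2+x_3^2+y_1x_4^2=0$. Its divisor $B_k$ is therefore a multiple of $C$. The degree tends to $1$, so the limit is $\frac16C$. The fibrations $Z_{\{1,j\}}$ and $Z_1$ agree outside $l_j$, and for $Z_{\{1,j\}}$ the degree tends to $\frac54$. So its limit is $\frac16C+\frac14l_j$. Over the generic point of any curve in $\pr^2$, the fourfold $X$ agrees with one of the $Z_{\{1,j\}}$. This proves \emph{ii}.

Finally, \eqref{lc} holds because $(\pr^2,C)$ and $(\pr^2,\Delta)$ are both log canonical.
\end{proof}

\subsection{Decomposition of the anticanonical class}\label{decomposition}
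We attach to $F$ an integer $\nu\geq0$, an effective $\Q$-divisor $G$ and a nef $\Q$-class $N$, such that
\begin{equation}\label{data}
-K_X\equiv\tfrac{d-\nu}4F+N,\qquad N\equiv G+\tfrac\nu2F,\qquad(F,N)=2,\qquad(N,N)=\nu.
\end{equation}
Moreover, every component $G'$ of $G$ will satisfy $(N,G')=0$ and $(F,G')>0$.

For $d\in\{1,2,4\}$, the class $F':=-\frac4dK_X-F$ is again a conic class. We take $\nu=0$ and $N=\frac d4F'$, and $G$ is $\frac d4$ times a general member of $|F'|$.

For $d\in\{3,5,6\}$, we take the data in Table \ref{table:data} and their $W$-translates. In these cases the components of $G$ are exceptional. The relations \eqref{data} are immediate.

\begin{table}[h]\caption{\small The data $(F,G,N)$ for $d\in\{3,5,6\}$.}\label{table:data}
$\begin{array}{||c|c|c|c|c||}
\hline\hline
\rule{0pt}{2.5ex} d&\nu&F&G&N\\
\hline\hline
\rule{0pt}{2.5ex} 6&2&H-E_1&E_1+(H-E_2-E_3)&2H-E_2-E_3\\
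\hline
\rule{0pt}{2.5ex} 5&1&2H-E_1-\dots-E_4&\frac12(E_1+\dots+E_4)&H\\
\hline
\rule{0pt}{2.5ex} 3&1&H-E_1&2H-E_2-\dots-E_6&\frac12(G-K_X)\\
\hline\hline
\end{array}$
\end{table}

\begin{lemma}\label{T}
Let $q$ be large and divisible, let $T\in|qN|$ be general, and let $G'$ be a component of $G$. Then $T$ and $G'\cap T$ are smooth, and every component $D$ of $G'\cap T$ is finite over $\pr^2$. If $r$ is its degree, then
$$F^2D=r,\qquad FND=\tfrac\nu4r,\qquad N^2D=0.$$
\end{lemma}
\begin{proof}
Nef classes on $X$ are semiample, so smoothness follows from Bertini's theorem. If $\nu=0$, then $D$ lies in a fibre of $|F'|$. Hence $N_{|D}\equiv0$, and $F_{|D}$ is ample by \eqref{data}.

Let $\nu>0$. By Lemma \ref{fujiki},
$$F^2NG'=4(F,G')\leq8,\qquad FN^2G'=\nu(F,G')>0,\qquad N^3G'=0.$$
So $D=G'\cap T$ is irreducible by Bertini's theorem, and the equalities follow. Since $(N,G')=0$, the class $N_{|G'}$ comes from the base of the $\pr^1$-bundle $G'$. Thus $D$ is the preimage of an irreducible curve $\Theta$ in this base, with $N\cdot\Theta=q\nu$.

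Suppose that $f$ contracts an irreducible curve $\Xi\subset D$. Then $N\cdot\Xi=-K_X\cdot\Xi>0$, so $\Xi$ dominates $\Theta$ and $N\cdot\Xi\geq q\nu$. On the other hand, $N\cdot\Xi\leq F^2NG'\leq8$ by Lemma \ref{flat}. This is impossible for $q>8$.
\end{proof}

\section{The main estimate}\label{estimate}
We keep the notation of Section \ref{geometry}. We allow the coefficient of $F$ in the polarization to vary, as this will be needed for strict stability.

\begin{thm}\label{thm:estimate}
Let $v$ be a divisorial valuation on $X$, let $w$ be its restriction to $\C(\pr^2)$ via $f$, and set
$$\Lambda:=A_X(v)-A(w)+w(B).$$
Let $L:=\tau F+N$ with $\tau\in\Q_{>0}$, and set $e:=(L,L)=4\tau+\nu$ and $\ep:=\nu/e$. Then
$$S(L;v)\leq\Bigl(1-\frac{\ep^2}5\Bigr)\Lambda+\Bigl(\frac\ep6+\frac{\ep^2}{10}\Bigr)v(G)+\frac e{12}\Bigl(1+\frac{\ep^2}2\Bigr)A(w).$$
\end{thm}
\begin{proof}
The class $L$ is ample by \eqref{data}, and $L^4=3e^2$. Fix $q$ and $T$ as in Lemma \ref{T}, such that $q\tau$, $q\nu/2$ and $\Gamma:=qG$ are integral. Write $\Gamma_{|T}=\sum_\alpha D_\alpha$ as a sum of prime divisors of $T$, with repetitions. Let $r_\alpha$ be the degree of $D_\alpha\to\pr^2$, so that
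$$\textstyle\sum_\alpha r_\alpha=F^2\,\Gamma\,T=8q^2.$$
The sheaf $\ol_{\Gamma\cap T}$ has a filtration by ideals whose successive quotients are the line bundles $\ma J_\alpha:=\ol_{D_\alpha}(-D_1-\dots-D_{\alpha-1})$.

Let $\oo$ be as in \S\ref{lattices}, and denote base change to $\Spec\oo$ by a subscript. On $X_\oo$, the divisors $qL$, $-qK_{X/\pr^2}$, $\Gamma$ and $T$ define the same line bundle $\ma L$. The modules $R_j:=H^0(X_\oo,\ma L^j)$ are normed lattices with respect to $v$. By Theorem \ref{main:fibration} and Proposition \ref{discriminant},
\begin{equation}\label{lambdaR}
\lambda(R_j)\leq4q^3j^3\Lambda+o(j^3).
\end{equation}

Let $\gamma,g\in R_1$ be equations of $\Gamma$ and $T$. The higher cohomology of $\ma L^j$ on $X_\oo$ vanishes for $j\geq0$. Therefore
\begin{align*}
\bar R_j:=R_j/\gamma R_{j-1}&=H^0(\Gamma_\oo,\ma L^j)&&\text{for }j\geq1,\\
\bar R_j/g\bar R_{j-1}&=H^0((\Gamma\cap T)_\oo,\ma L^j)&&\text{for }j\geq2.
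\end{align*}
The schemes $\Gamma$ and $\Gamma\cap T$ are Cohen--Macaulay. They are equidimensional over $\pr^2$, because $\Gamma\cap T$ is finite over $\pr^2$ and $T$ is $f$-ample. Hence they are flat, and the modules above are free.

For $2\leq h\leq j$, consider the subquotient of $R_j$
$$M_{j,h}:=g^{j-h}\bar R_h\big/g^{j-h+1}\bar R_{h-1}.$$
It has a filtration with free quotients $M^\alpha_{j,h}\cong H^0((D_\alpha)_\oo,\ma L^h\otimes\ma J_\alpha)$. We give all these modules the norm induced from $R_j$.

We now let $k\to\infty$; all implied constants are independent of $k$, $j$ and $h$. Set
$$\tau':=\tau+\tfrac\nu2,\qquad\tau_j:=k\tau'-\tfrac\nu2j,\qquad\omega_{j,h}:=\tau_j\bigl(\tau_j+\tfrac\nu2h\bigr).$$
These numbers are positive for $k$ large and $j\leq k+2$.

\begin{step}\label{step:abel}
We have $\sum\lambda(M_{j,h})=O(k^3)$ and
$$\sum\omega_{j,h}\,\lambda(M_{j,h})\leq\frac{q^3k^5e^2}4\Bigl(1-\frac{\ep^2}5\Bigr)\Bigl(\Lambda-\frac{v(G)}3\Bigr)+o(k^5),$$
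where both sums run over $2\leq h\leq j\leq k+2$.
\end{step}
\begin{proof}
Set $P_j:=\lambda(\bar R_1)+\dots+\lambda(\bar R_j)$ and $P_0:=0$. Multiplication by $\gamma$ raises $v$ by $q\,v(G)$, and $R_i$ has rank $(2qi+1)^2$. So Lemma \ref{additive}\emph{i.}\ and \eqref{lambdaR} give
\begin{equation}\label{Pj}
P_j\leq\lambda(R_j)-q\,v(G)\sum_{i<j}(2qi+1)^2\leq4q^3j^3\Bigl(\Lambda-\frac{v(G)}3\Bigr)+o(j^3).
\end{equation}
By the same lemma, $\sum_h\lambda(M_{j,h})\leq\lambda(\bar R_j)$. This proves the first assertion.

Multiplication by $g$ does not lower $v$, so $\lambda(g^{j-i}\bar R_i)\geq\lambda(\bar R_i)$. Hence
$$\sum_{h=i+1}^j\lambda(M_{j,h})\leq\lambda(\bar R_j)-\lambda(\bar R_i)\qquad\text{for }1\leq i<j.$$
We sum over $i$ and use $\omega_{j,h}=\omega_{j,1}+\frac\nu2\tau_j(h-1)$. This gives
$$\sum_{h=2}^j\omega_{j,h}\,\lambda(M_{j,h})\leq\omega_{j,j}(P_j-P_{j-1})-\tfrac\nu2\tau_jP_{j-1}.$$
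Now $\omega_{j,j}=k\tau'\tau_j$, and so $\omega_{j-1,j-1}-\omega_{j,j}-\frac\nu2\tau_j=\frac{\nu^2}4j$. After summation by parts, the weighted sum in the statement is at most
$$\omega_{k+2,k+2}\,P_{k+2}+\frac{\nu^2}4\sum_{j=2}^{k+2}jP_{j-1}.$$
All coefficients are non-negative, so \eqref{Pj} bounds this by
$$4q^3k^5\Bigl(\tau\tau'+\frac{\nu^2}{20}\Bigr)\Bigl(\Lambda-\frac{v(G)}3\Bigr)+o(k^5).$$
We conclude by $\tau\tau'=(e^2-\nu^2)/16$.
\end{proof}

\begin{step}\label{step:pieces}
For $2\leq h\leq j\leq k$ there are subspaces
$$U^\alpha_{j,h}\subset H^0(D_\alpha,\ma M^\alpha_{j,h})\subset M^\alpha_{j,h},\qquad\text{where }\ \ma M^\alpha_{j,h}:=\ol_X(q\tau_jF+qhN)\otimes\ma J_\alpha,$$
such that
$$\wt H^0(X,kqL)\leq\sum_{j,h,\alpha}\Bigl(\wt(U^\alpha_{j,h})+q(k-j)\,v(G)\dim U^\alpha_{j,h}\Bigr)+O(k^4).$$
\end{step}
\begin{proof}
Filter $R_k$ by the submodules $\gamma^{k-j}R_j$, and refine this filtration as above. Its quotients are the modules $M^\alpha_{j,h}$, with the norm raised by $q(k-j)v(G)$, together with $k$ copies of $\bar R_1$ and one copy of $R_0$.

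This filtration comes from a filtration of the sheaf $\ol_X(kqL)$ whose quotients are torsion-free over $\pr^2$. So a global section belongs to one of its subsheaves if and only if it does so over $\Spec\oo$. Each graded piece of $H^0(X,kqL)\subset R_k$ thus consists of global sections of the corresponding quotient sheaf. By \eqref{data},
$$kqL-(k-j)\Gamma-(j-h)T\sim q\tau_jF+qhN.$$
Hence the piece $U^\alpha_{j,h}$ in $M^\alpha_{j,h}$ consists of sections of $\ma M^\alpha_{j,h}$.

The remaining pieces embed in $H^0(\Gamma,q\tau_jF+qN)$ or in $H^0(X,q\tau_0F)$. Each has dimension $O(k^2)$, so their total dimension is $O(k^3)$. We apply Lemma \ref{additive}\emph{ii.}, and integrate over the interval, of length $O(k)$, on which $H^0(X,kqL)^{\geq t}\neq0$.
\end{proof}

\begin{step}\label{step:norm}
Every non-zero $s\in U^\alpha_{j,h}$ satisfies
$$r_\alpha\,v(s)\leq\lambda(M^\alpha_{j+2,h+2})+w(f_*\dv s).$$
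\end{step}
\begin{proof}
Choose $b_1,\dots,b_{r_\alpha}\in R_2$ which restrict to an $\oo$-basis of $H^0((D_\alpha)_\oo,\ma L^2)$. Multiplication by $b_i$ respects the filtrations, so it induces a map $M^\alpha_{j,h}\to M^\alpha_{j+2,h+2}$. This map does not lower $v$.

As $D_\alpha$ is integral, the elements $sb_i$ form a basis of $M^\alpha_{j+2,h+2}$ over $\C(\pr^2)$. Line bundles on the semilocal scheme $(D_\alpha)_\oo$ are trivial, so the determinant of this basis is the norm of $s$, up to a unit. This is a local equation of $f_*\dv s$. The claim now follows from the definition of $\lambda$.
\end{proof}

By Step \ref{step:norm}, Lemma \ref{surface} applies to $U^\alpha_{j,h}$ with $a=\lambda(M^\alpha_{j+2,h+2})/r_\alpha$. Since $F$ and $N$ are nef and $\ma J_\alpha$ is fixed, Lemma \ref{T} gives
$$\vol(\ma M^\alpha_{j,h})=r_\alpha q^2\omega_{j,h}+O(k),\qquad\ell=q\bigl(\tau_j+\tfrac\nu4h\bigr)+O(1).$$
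We also have $\omega_{j,h}=\omega_{j+2,h+2}+O(k)$ and $\sum_\alpha\lambda(M^\alpha_{j,h})\leq\lambda(M_{j,h})$. We substitute into Step \ref{step:pieces}, and control the error terms by the first assertion of Step \ref{step:abel}. This yields
\begin{align*}
\wt H^0(X,kqL)\leq{}&\frac{q^2}2\sum_{2\leq h\leq j\leq k+2}\omega_{j,h}\,\lambda(M_{j,h})+4q^5\,v(G)\sum_{2\leq h\leq j\leq k}(k-j)\,\omega_{j,h}\\
&+\frac43q^5A(w)\sum_{2\leq h\leq j\leq k}\bigl(\tau_j+\tfrac\nu4h\bigr)^3+O(k^4).
\end{align*}
Set $t(x):=\tau'-\frac\nu2x$, and note that $\tau'=(e+\nu)/4$. After division by $k^5$, the last two sums tend to
\begin{align*}
\int_0^1\!\!\int_0^x(1-x)\,t(x)\bigl(t(x)+\tfrac\nu2y\bigr)\,dy\,dx&=\frac{e^2}{32}\Bigl(\frac13+\frac\ep6+\frac{\ep^2}{30}\Bigr),\\
\int_0^1\!\!\int_0^x\bigl(t(x)+\tfrac\nu4y\bigr)^3\,dy\,dx&=\frac{e^3}{128}\Bigl(1+\frac{\ep^2}2\Bigr).
\end{align*}
Finally, $kq\,h^0(X,kqL)$ is asymptotic to $(kq)^5e^2/8$. By \eqref{S} and Step \ref{step:abel},
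$$S(L;v)\leq\Bigl(1-\frac{\ep^2}5\Bigr)\Bigl(\Lambda-\frac{v(G)}3\Bigr)+\Bigl(\frac13+\frac\ep6+\frac{\ep^2}{30}\Bigr)v(G)+\frac e{12}\Bigl(1+\frac{\ep^2}2\Bigr)A(w),$$
which is the statement.
\end{proof}

\section{K-stability and final table}\label{final}
We fix a divisorial valuation $v$ on $X$. For every choice of $F$, the inequalities \eqref{lc} give
\begin{equation}\label{AX}
A_X(v)\geq\Lambda+\tfrac7{12}A(w).
\end{equation}
For $L=-K_X$ we have $e=d$ in Theorem \ref{thm:estimate}.

\subsection{The blow-up along three, four or six planes}
\begin{proposition}\label{356}
If $d\in\{3,5,6\}$, then $S(-K_X;v)\leq(1-\ep^2/5)A_X(v)$, where $\ep=\nu/d$.
\end{proposition}
\begin{proof}
Let $\bar v$ be the mean of $v(E)$ over all exceptional divisors $E$, and let $(F,G)$ run through its $W$-translates. The group $W$ is transitive on the exceptional divisors, and the coefficients of $G$ add up to at most $2$. So the mean of $v(G)$ is at most $2\bar v$. By Proposition \ref{discriminant}\emph{i.}, the mean of $w(\Delta)=v(f^*\Delta)$ is $2(m-1)\bar v\geq4\bar v$. Hence some translate satisfies
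$$2v(G)\leq w(\Delta)\leq A(w).$$
For this translate, Theorem \ref{thm:estimate} gives
$$S(-K_X;v)\leq\Bigl(1-\frac{\ep^2}5\Bigr)\Lambda+\eta\,A(w),\qquad\eta:=\frac d{12}\Bigl(1+\frac{\ep^2}2\Bigr)+\frac\ep{12}+\frac{\ep^2}{20}.$$
Table \ref{final table} shows that $\eta\leq\frac7{12}(1-\ep^2/5)$, and we conclude by \eqref{AX}.
\end{proof}

\begin{table}[h]\caption{\small The constants in Proposition \ref{356}.}\label{final table}
$\begin{array}{||c|c|c|c|c|c||}
\hline\hline
\rule{0pt}{2.5ex} m&d&\ep&1-\ep^2/5&\eta&\frac7{12}(1-\ep^2/5)\\
\hline\hline
\rule{0pt}{2.5ex} 3&6&1/3&44/45&101/180&77/135\\
\hline
\rule{0pt}{2.5ex} 4&5&1/5&124/125&1331/3000&217/375\\
\hline
\rule{0pt}{2.5ex} 6&3&1/3&44/45&107/360&77/135\\
\hline\hline
\end{array}$
\end{table}

\subsection{The blow-up along five, seven or eight planes}
\begin{proposition}\label{124}
If $d\in\{1,2,4\}$, then $S(-K_X;v)<A_X(v)$.
\end{proposition}
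\begin{proof}
Write $-K_X\equiv\frac d4(F+F')$ as in \S\ref{decomposition}. The roles of $F$ and $F'$ are symmetric. Let $w$ and $w'$ be the restrictions of $v$ to the two bases. Here $\ep=0$, so Theorem \ref{thm:estimate} and \eqref{AX} give
$$S(-K_X;v)\leq\Lambda+\tfrac d{12}A(w)\leq A_X(v)-\tfrac{7-d}{12}A(w).$$
We are done if $w$ is non-trivial, and likewise if $w'$ is non-trivial.

Assume that both are trivial, so that $\Lambda=A_X(v)$ for both fibrations. For rational $a,b>0$, the class $aF+bF'$ is $4b/d$ times a class of the form $\tau F+N$. Theorem \ref{thm:estimate}, applied to both fibrations, gives
$$S(aF+bF';v)\leq\tfrac4d\min\{a,b\}\,A_X(v).$$
Thus the function $\varphi(t):=S(-K_X+t(F-F');v)$ satisfies, for small rational $t$,
\begin{equation}\label{corner}
\varphi(t)\leq\bigl(1-\tfrac4d|t|\bigr)A_X(v).
\end{equation}

On the other hand, $\varphi$ is differentiable at $0$. Indeed, $\vol(-K_X+t(F-F')-uv)$ is uniformly Lipschitz in $t$ and vanishes for large $u$. It is differentiable at $t=0$ for every $u$ other than the pseudo-effective threshold, so we may differentiate under the integral in \eqref{S}. If $\varphi(0)=A_X(v)$, then \eqref{corner} would force $\varphi'(0)$ to be both negative and positive. Hence $\varphi(0)<A_X(v)$.
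\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{356} and \ref{124}, we have $A_X(v)>S(-K_X;v)$ for every divisorial valuation $v$. So $X$ is K-stable and K\"ahler--Einstein. The bounds on $\delta(X)$ follow from Proposition \ref{356} and Table \ref{final table}.
\end{proof}

\begin{remark}\label{small m}
For $m\in\{1,2\}$ the averaging argument is not available, and we do not know whether $Z_m$ is K-stable. The obstruction for the surface does not carry over directly. The exceptional curve of $S_1$ has average order of vanishing $7/6>1$, whereas Lemma \ref{fujiki} gives
$$S(-K_{Z_1};\ord_{E_1})=\frac1{64}\int_1^3(9-u^2)^2\,du=\frac{17}{20}<1.$$
\end{remark}

\end{document}
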